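# Parameterized Approximability of Closest String and Minimax Approval Voting with Many Centers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study covering $n$ binary strings by $k$ Hamming balls of minimum radius, which extends Closest String and Minimax Approval Voting to $k$ centers. Approximation schemes are known for every fixed $k$, but their exponent grows with $k$. We present three results on what is possible in time $f(k)\cdot\mathrm{poly}(n,m)$, where $m$ is the length of the strings.

First, there is no parameterized approximation scheme: every ratio below $5/4$ is W[1]-hard. Second, the factor 2, which is optimal in polynomial time, can be beaten. We get ratio $9/5+\epsilon$, and ratio $1.98$ when the centers are committees of a given size. Finally, when the centers are tied by coordinate-wise constraints, the best possible ratio is exactly 2. The same holds for low-rank approximation over GF(2) in the column-sum norm.

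The algorithms rest on a $(1+\epsilon)$-approximation for fractional centers. It also solves $k$-center in $\ell_1$, in any dimension, in time $(k/\epsilon)^{O(k/\epsilon^2)}$ times a polynomial.

## 1 Introduction

An egalitarian way to aggregate approval ballots is to look after the least satisfied voter. The minimax rule of Brams, Kilgour and Sanver [5] does this by electing a committee whose largest Hamming distance to a ballot is as small as possible. Without a restriction on the committee size, this is the binary Closest String problem.

One outcome is often too few. A party may field several delegates, each with their own platform [10], and a set of sequences may need several consensus strings [3, 15]. Each voter then cares only about the nearest outcome.

Formally, we are given a set $S\subseteq\{0,1\}^m$ of $n$ strings. The *radius* of a tuple of centers $(y_1,\dots,y_k)$ is $\max_{s\in S}\min_i H(s,y_i)$, where $H$ is the Hamming distance. We minimize the radius in four settings.

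- In **Hamming $k$-Center** the centers are arbitrary binary strings.
- In **$k$-Committee Minimax Approval Voting** ($k$-MAV) each center has exactly $K$ ones, for a given $K$.
- In **Binary Constrained $k$-Center** [13] each position $a$ comes with an explicitly listed relation $R_a\subseteq\{0,1\}^k$, and we require $(y_1[a],\dots,y_k[a])\in R_a$.
- In **GF(2) Rank-$r$ Approximation** the centers are all elements of a linear subspace of dimension at most $r$. Equivalently, we approximate a binary matrix by one of rank at most $r$ in the column-sum norm. This is the previous problem with $k=2^r$ and $R_a=\{(\langle\alpha,\xi\rangle)_{\alpha\in\mathbb F_2^r}:\xi\in\mathbb F_2^r\}$.

**Previous results on one center.** Li, Ma and Wang [21] gave a polynomial time approximation scheme (PTAS) for Closest String. Ma and Sun [23] improved its running time to $n^{O(1/\epsilon^2)}\mathrm{poly}(m)$. For Minimax Approval Voting, a PTAS was found by Byrka and Sornat [6]. Cygan, Kowalik, Socała and Sornat [8] brought its exponent down to $O(\epsilon^{-2}\log(1/\epsilon))$ by combining a parameterized algorithm with randomized rounding. The exponent must depend on $\epsilon$ unless FPT = W[1] [9]. For exact algorithms parameterized by the radius, see [11, 17, 25].

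**Previous results on many centers.** The greedy algorithm of Gonzalez [16] has ratio 2 for Hamming $k$-Center. Adjusting the sizes of its centers gives ratio 3 for $k$-MAV. Gąsieniec, Jansson and Lingas [15] showed that every ratio below 2 is NP-hard for Hamming $k$-Center.

For constant $k$ there is a PTAS [19]. Fomin, Golovach, Panolan and Simonov [13] obtained running time $n^{O((k/\epsilon)^4)}\mathrm{poly}(m)$ under constraints, and $n^{O(2^{4r}/\epsilon^4)}\mathrm{poly}(m)$ for rank $r$. If the centers must come from a given list, every ratio below $3/2$ is W[1]-hard [2]. We know of no parameterized hardness of approximation for freely chosen centers.

Two related problems are better understood. If the maximum over $S$ is replaced by a sum, a $(1+\epsilon)$-approximation takes time $f(k,\epsilon)\mathrm{poly}(n,m)$, even under constraints [12]. The same is true for Euclidean $k$-center, by the core-set method of Bădoiu, Har-Peled and Indyk [4], which was extended by Abbasi et al. [1]. In $\ell_1$, core-sets that determine a good center must grow with the dimension, even for $k=1$ [7].

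This leaves two basic questions. Can $k$ be removed from the exponent of the PTAS? If not, does time $f(k)\mathrm{poly}(n,m)$ allow anything better than the greedy algorithm?

**Our results.** The answers are no and yes, respectively. The table lists ratios for fixed-parameter algorithms with parameter $k$, or $r$ in the case of rank.

| Problem | Previous ratio | Our ratio | W[1]-hard below |
|---|---|---|---|
| Hamming $k$-Center | 2 | $9/5+\epsilon$ | $5/4$ |
| $k$-MAV | 3 | $1.98$ | $5/4$ |
| Binary Constrained $k$-Center | no constant known to us | $2+\epsilon$ | $2$ |
| GF(2) Rank-$r$ Approximation | no constant known to us | $2+\epsilon$ | $2$ |
| $k$-center in $\ell_1$, any dimension | 2 | $1+\epsilon$ | – |

The first two algorithms are randomized and the others are deterministic. The third and fourth rows are tight. In the first two rows we show that the threshold lies strictly between 1 and 2, but we do not determine it.

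**Organization of the paper.** Section 2 collects notation and tools. Section 3 proves the lower bounds. Section 4 gives the approximation scheme for fractional centers. We round it under constraints in Section 5 and beat the factor 2 in Section 6. Section 7 lists open problems.

## 2 Definitions and Preliminaries

We write $n_1(s)$ for the number of ones in $s$, also called its weight, and $\bar s$ for the complement of $s$. A *$K$-completion* of $s$ is a string of weight $K$ at distance $|n_1(s)-K|$ from $s$. For $x,y\in\{0,1\}^M$ let $\mathrm{cor}(x,y)=1-2H(x,y)/M$. A center *serves* a string if their distance is at most the radius.

**Theorem 2.1** (Naor and Naor [26]). *Fix $\eta>0$. Given $t$, one can construct in polynomial time a linear map $E:\mathbb F_2^t\to\mathbb F_2^M$ with $M=O(t)$ such that $|\mathrm{cor}(E(x),0)|\le\eta$ for all $x\neq0$.*

We use Bernstein's inequality in the following form.

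**Theorem 2.2.** *Let $X$ be a sum of independent random variables bounded by $O(1)$, with variance $O(d)$. For $0<\epsilon\le1$ we have $\Pr[|X-\mathbb EX|>\epsilon d]\le2\exp(-\Omega(\epsilon^2d))$.*

Our algorithms try all values of the radius $d$. To *guess* means to branch over all options, and the best feasible tuple found on any branch is returned. In the analysis we fix a solution $x^*=(x_1^*,\dots,x_k^*)$ of radius at most $d$ and follow the correct guesses.

Let $I$ be the set of indices $i$ such that $x_i^*$ serves some string. Greedily pick a maximal subset of $S$ with pairwise distances greater than $2d$. It has at most $k$ elements. Every $x_i^*$ with $i\in I$ is within distance $3d$ of one of them, which we call the *base* $b_i$. There are at most $(k+1)^k$ choices for $I$ and the bases, and we always guess them. In Hamming $k$-Center and $k$-MAV we may assume $I=[k]$, by duplicating centers.

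A small radius is handled by branching, in the manner of [17, 25].

**Lemma 2.3.** *All four problems can be solved exactly in time $(kd+2)^{O(kd+k)}\mathrm{poly}(n,m)$.*

*Proof.* For $i\in I$ put $y_i=b_i$ and guess $e_i=H(y_i,x_i^*)\le3d$. Each of the two rules below flips a bit on which some $y_i$ and $x_i^*$ differ, and decreases $e_i$ by one.

1. Suppose $(y_i[a])_{i\in I}$ does not extend to a tuple of $R_a$. Guess $i$ with $y_i[a]\ne x_i^*[a]$ and flip this bit.
2. Suppose some $s\in S$ has $H(s,y_i)+e_i>d$ for all $i\in I$. Guess $i$ such that $x_i^*$ serves $s$. Then $H(s,x_i^*)<H(s,y_i)+H(y_i,x_i^*)$, so at some position $y_i$ differs from both $s$ and $x_i^*$. Guess it among the $H(s,y_i)\le4d$ candidates and flip it.

After at most $3kd$ steps neither rule applies. Extending the tuple to the indices outside $I$ gives a solution. For $k$-MAV we take $K$-completions, which move each $y_i$ by at most $e_i$. ∎

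## 3 Lower bounds

Both reductions encode the value of a variable on logarithmically many positions. We can therefore put into $S$ every pattern on these positions that all intended solutions serve. Listing exponentially many strings in this way is also the device behind the lower bound in [8]. Balanced codes were used for clustering with listed centers in [2].

### 3.1 Hamming $k$-Center and $k$-MAV

A *projection CSP* has variables $1,\dots,k$ with nonempty domains $\Sigma_i$. A constraint $(i,j,\pi)$, with $i\ne j$ and $\pi:\Sigma_i\to\Sigma_j$, requires that $\pi$ maps the value of $i$ to the value of $j$.

**Lemma 3.1.** *Fix $\eta\in(0,1/2)$. Given a projection CSP with $k$ variables, one can construct in polynomial time a set $S$ and an integer $N$ with the following properties.*

*(i) If the CSP is satisfiable, some $k$ centers of weight $3N$ have radius at most $(4+2\eta)N$.*

*(ii) If some $k$ centers have radius less than $(5-\eta)N$, the CSP is satisfiable.*

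*Proof.* Encode the values by distinct vectors of logarithmic length. Take the code $E$ from Theorem 2.1 and let $N$ be its length. Put $C(v)=E(v)\,E(v)\,\overline{E(v)}\,\overline{E(v)}$. These strings have length $4N$ and weight $2N$. Their pairwise distances lie in $[(2-2\eta)N,(2+2\eta)N]$.

For each variable $i$ create a block $T_i$ of $N$ positions and a block $A_i$ of $4N$ positions. Add $14Nk+1$ *spare* blocks of $4N$ positions each. In the strings below, all unspecified positions are zero. The intended center $x_i(v)$ has ones on $T_i$ and $C(v)$ on $A_i$. The set $S$ has two kinds of strings.

- **(variable strings)** For each $i$, each $z\in\{0,1\}^{4N}$ and each spare block, take ones on $T_i$, the pattern $z$ on $A_i$, and $4N-\max_{v\in\Sigma_i}H(z,C(v))$ ones at the start of that spare block.
- **(constraint strings)** For each constraint $(i,j,\pi)$ and each $v\in\Sigma_i$, take ones on $T_i$, the pattern $\overline{C(v)}$ on $A_i$, and $C(\pi(v))$ on $A_j$.

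Since $N$ is logarithmic, $S$ has polynomial size.

A variable string of $i$ is within distance $4N$ of every $x_i(v)$. The constraint string of $(i,j,\pi)$ and $v$ has the following distances to the intended centers.

| Center | Distance |
|---|---|
| $x_i(v')$ with $v'\ne v$ | at most $(4+2\eta)N$ |
| $x_j(\pi(v))$ | $4N$ |
| $x_i(v)$ | $6N$ |
| $x_j(w)$ with $w\ne\pi(v)$ | at least $(6-2\eta)N$ |
| $x_l(\cdot)$ with $l\notin\{i,j\}$ | $8N$ |

Hence the intended centers of a satisfying assignment prove (i).

For (ii), take $k$ centers of radius $\rho<(5-\eta)N$ and discard those that serve no string. Strings of $S$ have weight at most $9N$, so the remaining centers have weight below $14N$. Thus all of them are zero on some spare block. From now on we use only the variable strings of this block.

Let $W_i$ be the string with ones exactly on $T_i\cup A_i$. The variable string of $i$ with $z=1^{4N}$ has $2N$ spare ones. So the center $y_i$ that serves it satisfies $H(y_i,W_i)<3N$. The strings $W_i$ are at pairwise distance $10N$. Therefore $y_1,\dots,y_k$ are distinct, and they are all the centers. If a string $s$ has weight at least $3N$ and is zero on $T_j\cup A_j$, then
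$$H(s,y_j)\ge H(s,W_j)-H(W_j,y_j)>8N-3N=5N. \tag{1}$$

Fix $i$, and let $p$ be the restriction of $y_i$ to $A_i$. Choose $v_i\in\Sigma_i$ that minimizes $\beta=H(p,C(v_i))$. Consider the variable string $s$ of $i$ with $z=\bar p$. It has exactly $\beta$ spare ones. Since $\beta\ge n_1(p)-2N=2N-n_1(z)$, its weight is $N+n_1(z)+\beta\ge3N$. By (1), only $y_i$ can serve it.

The distance $H(s,y_i)$ has three parts. Block $A_i$ contributes $4N$, and the spare block contributes $\beta$. On all other positions $s$ agrees with $x_i(v_i)$. So $H(s,y_i)=4N+H(y_i,x_i(v_i))$, and hence
$$H(y_i,x_i(v_i))\le\rho-4N\qquad\text{for every }i.$$

Suppose that $\pi(v_i)\neq v_j$ for some constraint $(i,j,\pi)$. By the table, the constraint string of $(i,j,\pi)$ and $v_i$ is at distance at least $(6-2\eta)N$ from every $x_l(v_l)$. Its distance from every $y_l$ is then at least $(10-2\eta)N-\rho>\rho$. This is a contradiction, so $(v_1,\dots,v_k)$ satisfies the CSP. ∎

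In Partitioned Subgraph Isomorphism we map each vertex of a pattern graph $P$ into its own class of host vertices, so that edges go to edges. The problem contains Multicolored Clique and is therefore W[1]-hard. We also use the following bound under the Exponential Time Hypothesis (ETH).

**Theorem 3.2** (Marx [24]). *Under ETH, Partitioned Subgraph Isomorphism on $n$-vertex hosts has no algorithm running in time $f(P)\,n^{o(e/\log e)}$, where $e$ is the number of edges of $P$.*

**Theorem 3.3.** *For every $\epsilon>0$, approximating Hamming $k$-Center or $k$-MAV within $5/4-\epsilon$ is W[1]-hard with parameter $k$. Under ETH it cannot be done in time $f(k)(nm)^{o(k/\log k)}$.*

*Proof.* We may assume that $P$ has no isolated vertices. Introduce a variable for each vertex and each edge of $P$, ranging over its possible images. Let each edge variable project to its two endpoints. This is a projection CSP with $k\le3e$ variables. Apply Lemma 3.1 with a small $\eta$, and with $K=3N$ in the case of $k$-MAV. ∎

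### 3.2 Low rank and constraints

A binary CSP is *$L$-list satisfiable* if every variable can be given a list of at most $L$ values so that each constraint is satisfied by some pair of values from the two lists. The next reduction encodes values by linear maps, following Lin's gap reduction for Clique [22]. It decodes them by the standard Fourier analysis of additive quadruples.

**Lemma 3.4.** *For every $\gamma\in(0,1)$ there are constants $q$ and $L$ with the following property. Given a binary CSP with $h$ variables, one can construct in polynomial time a set $S$ and an integer $M$ such that, for $r=hq$:*

*(i) if the CSP is satisfiable, some subspace of dimension $r$ has radius at most $(1+\gamma)M/2$;*

*(ii) if some subspace of dimension at most $r$ has radius less than $M$, the CSP is $L$-list satisfiable.*

*Proof.* Put $\delta=\gamma^6/2$ and $L=\lceil2/\delta\rceil$. Choose $q$ with $2^{6-q}\le\delta^2/8$, and let $\eta=2^{-q}$.

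Encode the values by distinct vectors of $\mathbb F_2^t$, with $t$ logarithmic. Apply Theorem 2.1 to get $E:\mathbb F_2^{q\times t}\to\mathbb F_2^M$. Each position $\omega\in[M]$ has a matrix $G_\omega$ such that $E(\alpha v^{T})[\omega]=\alpha^TG_\omega v$. For $\xi=(\xi_1,\dots,\xi_h)\in(\mathbb F_2^q)^h$, let $\mathrm{tag}(\xi)$ repeat each of the $r$ bits of $\xi$ exactly $2rM$ times. The set $S$ has two kinds of strings.

- **(basis strings)** Take $(\mathrm{tag}(\xi),0^M)$ for each unit vector $\xi$.
- **(constraint strings)** Consider a constraint on variables $i\ne j$ and a vector $\xi$ that is zero outside blocks $i$ and $j$. Take $(\mathrm{tag}(\xi),z)$ for every $z\in\mathbb F_2^M$ that is within distance $(1+\gamma)M/2$ of $E(\xi_iv^T+\xi_jw^T)$ for all pairs $(v,w)$ satisfying the constraint.

Since $M$ is logarithmic, $S$ has polynomial size. If $(v_1,\dots,v_h)$ satisfies the CSP, the vectors $(\mathrm{tag}(\xi),E(\sum_i\xi_iv_i^T))$ form a subspace that proves (i).

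Now let $W$ be a subspace as in (ii). For each basis string pick an element of $W$ that serves it. Extend this choice linearly to a map $\xi\mapsto y_\xi\in W$. The first part of $y_\xi$ is at distance less than $rM$ from $\mathrm{tag}(\xi)$. So the $y_\xi$ are distinct and exhaust $W$, and a string with tag $\xi$ can be served only by $y_\xi$.

Let $p_\xi$ consist of the last $M$ bits of $y_\xi$. By linearity, $p_\xi[\omega]=\sum_i\xi_i^TX_i(\omega)$ for some vectors $X_i(\omega)\in\mathbb F_2^q$. With $\omega$ uniform in $[M]$, define
$$\Lambda_i=\{v:\ \Pr[X_i(\omega)+G_\omega v=\chi]\ge\delta\text{ for some }\chi\in\mathbb F_2^q\}.$$

*The lists are short.* Let $v\ne v'$ and $\chi\in\mathbb F_2^q$. Fourier inversion and the bound on the bias of $E$ give $\Pr[G_\omega(v+v')=\chi]\le2^{-q}+\eta\le\delta^2/8$. So $L$ distinct members of $\Lambda_i$ would give $L$ events of probability at least $\delta$, with pairwise intersections of probability at most $\delta^2/8$. Since $L\le3/\delta$, their union would have probability at least $2-9/16>1$. Hence $|\Lambda_i|<L$.

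*The lists satisfy each constraint.* Fix a constraint on $i,j$. Identify the relevant vectors $\xi$ with pairs $(\alpha,\beta)=(\xi_i,\xi_j)\in\mathbb F_2^{2q}$. For each such $\xi$ there is a satisfying pair $(v_\xi,w_\xi)$ with
$$\mathrm{cor}\big(p_\xi,\,E(\alpha v_\xi^T+\beta w_\xi^T)\big)>\gamma. \tag{2}$$
Otherwise $(\mathrm{tag}(\xi),\overline{p_\xi})$ would belong to $S$, and it is at distance at least $M$ from $y_\xi$.

Define $f_\omega(\xi)=(-1)^{\alpha^TG_\omega v_\xi+\beta^TG_\omega w_\xi}$. Averaging (2) over $\xi$ gives $\mathbb E_\omega\hat f_\omega(X_i(\omega),X_j(\omega))>\gamma$. By convexity,
$$\gamma^4\le\mathbb E_\omega\sum_\chi\hat f_\omega(\chi)^4=\mathbb E_{\xi^1,\xi^2,\xi^3}\,\mathbb E_\omega\prod_{l=1}^4f_\omega(\xi^l),\qquad\text{where }\xi^4=\xi^1+\xi^2+\xi^3.$$
Write $\xi^l=(\alpha^l,\beta^l)$, and let $(v^l,w^l)$ be the pair chosen for $\xi^l$. The inner expectation on the right equals $\mathrm{cor}(E(Z),0)$, where
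$$Z=\sum_{l=1}^3\Big(\alpha^l(v^l+v^4)^T+\beta^l(w^l+w^4)^T\Big).$$
Hence $\Pr[Z=0]\ge\gamma^4-\eta$.

The six vectors $\alpha^l,\beta^l$ with $l\le3$ are linearly independent with probability at least $1-2^{6-q}$. In that case $Z=0$ forces all four pairs to be equal. So $(v^1,w^1)=(v^2,w^2)$ with probability at least $\gamma^4/2$. It follows that a single pair $(v,w)$ is chosen on a set $B\subseteq\mathbb F_2^{2q}$ of density $\nu\ge\gamma^4/2$.

Put $Y(\omega)=(X_i(\omega)+G_\omega v,\ X_j(\omega)+G_\omega w)$. Sum (2) over $B$, and apply the Cauchy–Schwarz inequality and Parseval's identity:
$$\gamma\nu\le\sum_\chi\Pr[Y=\chi]\,\widehat{1_B}(\chi)\le\Big(\nu\sum_\chi\Pr[Y=\chi]^2\Big)^{1/2}.$$
Thus $Y$ takes some value with probability at least $\gamma^2\nu\ge\delta$. Therefore $v\in\Lambda_i$ and $w\in\Lambda_j$. ∎

**Theorem 3.5** (Guruswami, Ren and Sandeep [18]). *For every $L$, it is W[1]-hard, with the number of variables as the parameter, to distinguish satisfiable binary CSPs from those that are not $L$-list satisfiable.*

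Lemma 3.4 with a small $\gamma$ now gives the second lower bound.

**Theorem 3.6.** *For every $\epsilon>0$, approximating GF(2) Rank-$r$ Approximation within $2-\epsilon$ is W[1]-hard with parameter $r$. Hence the same holds for Binary Constrained $k$-Center with parameter $k$.*

## 4 Parameterized approximation scheme for fractional centers

In this section the centers lie in $[0,1]^m$, and distances are measured in $\ell_1$. A fractional center can be read as a lottery over outcomes, with $\|s-c\|_1$ being the expected Hamming distance. Let $\mathcal K\subseteq([0,1]^m)^k$ be a polytope given by a linear program of polynomial size, possibly with auxiliary variables.

**Theorem 4.1.** *Let $\epsilon\in(0,1/2]$, and suppose that $\mathcal K$ contains a tuple $x^*$ of radius at most $d$. Then a tuple $c\in\mathcal K$ of radius at most $(1+\epsilon)d$ can be found deterministically in time $(k/\epsilon)^{O(k/\epsilon^2)}\mathrm{poly}(n,m)$.*

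As in [1, 4], we repeatedly guess the cluster of a badly served string. The difference is in the choice of the current centers. Among all tuples consistent with the guesses, we take the one with the largest total variance
$$\Phi(c)=\sum_{i\in I}V(c_i),\qquad\text{where }V(c_i)=\sum_ac_i[a](1-c_i[a]).$$

For a binary string $s$ we have $\|c_i-s\|_1=n_1(s)+\langle\mathbf 1-2s,c_i\rangle$, which is affine in $c_i$. So the set $\mathcal P$ in Pseudocode 1 is always a polytope. The concave quadratic function $\Phi$ can be maximized over it in polynomial time [20].

> **Pseudocode 1.** Approximation scheme for fractional centers.
>
> 1. Guess $I$ and the bases. For $i\in I$, guess a multiple $\ell_i$ of $\epsilon d/2$ with $\ell_i\le\|x_i^*-b_i\|_1\le\ell_i+\epsilon d/2$.
> 2. Let $\mathcal P$ be the set of $c\in\mathcal K$ with $\ell_i\le\|c_i-b_i\|_1\le\min(\ell_i+\epsilon d/2,\,3d)$ for all $i\in I$.
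> 3. Let $c$ maximize $\Phi$ over $\mathcal P$. If its radius is at most $(1+\epsilon)d$, return $c$.
> 4. Otherwise take $s\in S$ farther than $(1+\epsilon)d$ from every $c_i$. Guess $i$ such that $x_i^*$ serves $s$. Add the constraint $\|c_i-s\|_1\le d$ to $\mathcal P$ and go to step 3.

Under correct guesses, $x^*$ stays in $\mathcal P$. Since $V(c_i)\le\|c_i-b_i\|_1$, we have $0\le\Phi\le3kd$ on $\mathcal P$.

We bound the number of rounds for a more general kind of constraint, which Section 6 will need. Let $c$ be the current maximizer, let $i\in I$, and let $g\in[0,1]^m$ satisfy $\|g-b_i\|_2^2\le16d$. A *cut* is a constraint on $c'\in\mathcal P$ of the form
$$\langle\mathbf 1-2g,c_i'\rangle\le\beta,\qquad\text{where }\beta\le\langle\mathbf 1-2g,c_i\rangle-\epsilon d.$$
The cut is *valid* if $x^*$ satisfies it.

**Lemma 4.2.** *Adding a valid cut decreases the maximum of $\Phi$ by at least $\epsilon^2d/256$.*

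*Proof.* Let $c'$ be the new maximizer. Since $c$ is optimal and $c'\in\mathcal P$, we have $\langle\nabla\Phi(c),c'-c\rangle\le0$. Expanding the quadratic function $\Phi$ gives $\Phi(c')\le\Phi(c)-\|c_i-c_i'\|_2^2$. On the other hand,
$$\epsilon d\le\langle\mathbf 1-2b_i,\,c_i-c_i'\rangle+2\langle b_i-g,\,c_i-c_i'\rangle\le\frac{\epsilon d}2+8\sqrt d\,\|c_i-c_i'\|_2.$$
Here the first term equals $\|c_i-b_i\|_1-\|c_i'-b_i\|_1$ and is bounded by step 2. The second is bounded by the Cauchy–Schwarz inequality. So $\|c_i-c_i'\|_2^2\ge\epsilon^2d/256$. ∎

A correct guess in step 4 adds a valid cut with $g=s$, because $\|s-b_i\|_2^2=H(s,b_i)\le4d$. So the correct branch ends within $768k/\epsilon^2$ rounds, and we abandon longer branches. Step 1 has $(k/\epsilon)^{O(k)}$ options and each round has $k$. This proves Theorem 4.1.

**Corollary 4.3.** *The $k$-center problem in $(\mathbb R^m,\ell_1)$ has a deterministic $(1+\epsilon)$-approximation running in time $(k/\epsilon)^{O(k/\epsilon^2)}$ times a polynomial in the input size.*

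*Proof.* The argument above is unchanged if positions have positive weights, which enter all norms, inner products and $V$.

Suppose a coordinate takes the values $t_0<\dots<t_q$ on the input points. Replace it by $q$ positions with weights $t_l-t_{l-1}$. Map a value $x\in[t_0,t_q]$ to the numbers $(x-t_{l-1})/(t_l-t_{l-1})$, truncated to $[0,1]$. This map is an isometry on the bounding box of the input, and it sends the input points to binary strings.

Conversely, map a fractional vector $c$ to the value $t_0+\sum_l(t_l-t_{l-1})c[l]$. By the triangle inequality, this does not increase the distance to any input point. Finally, the greedy 2-approximation leaves $O(1/\epsilon)$ values of $d$ to try. ∎

## 5 A tight algorithm under constraints

**Theorem 5.1.** *Binary Constrained $k$-Center has a deterministic $(2+\epsilon)$-approximation running in time $(k/\epsilon)^{O(k^2/\epsilon^2)}$ times a polynomial in the input size. Hence GF(2) Rank-$r$ Approximation has a $(2+\epsilon)$-approximation running in time $f(r,\epsilon)\mathrm{poly}(n,m)$.*

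We first introduce notation that is also used in Section 6. For a fractional center $c_i$, let $\mu_i[a]$ be a bit nearest to $c_i[a]$. Put
$$u=|c_i[a]-\mu_i[a]|\in[0,\tfrac12],\qquad\kappa=1-2u,\qquad\psi=\min(2u,\kappa).$$
These numbers depend on $i$ and $a$. A sum without an index runs over all positions $a$.

For a binary string $y$, let $\phi_i(y)$ be the sum of $-\psi$ over the positions where $y$ agrees with $\mu_i$, plus the sum of $\kappa$ over the other positions. Extend $\phi_i$ affinely to $[0,1]^m$.

**Lemma 5.2.** *For all binary strings $s$ and $y$ we have $H(s,y)\le2\|s-c_i\|_1+\phi_i(y)$. Moreover, $\phi_i(c_i)=-\sum\min(u,\kappa^2)\le0$.*

*Proof.* Consider one position. If $y$ agrees with $\mu_i$ there, the two values of $s$ require $0\le2u-\psi$ and $1\le2(1-u)-\psi$. Otherwise they require $1\le2u+\kappa$ and $0\le2(1-u)+\kappa$. All four inequalities hold.

The position contributes $u\kappa-(1-u)\psi$ to $\phi_i(c_i)$. This equals $-u$ for $u\le1/4$ and $-\kappa^2$ for $u\ge1/4$. ∎

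*Proof of Theorem 5.1.* If $d<k/\epsilon$, use Lemma 2.3. Otherwise let $\mathcal K$ consist of the tuples whose $a$-th column lies in the convex hull of $R_a$, for every $a$. Compute $c$ by Theorem 4.1.

Now consider the linear program that chooses a probability distribution on each $R_a$, subject to $\phi_i(y_i)\le0$ for all $i\in[k]$. Here $y$ is the tuple of marginals. By Lemma 5.2 the program is feasible, with $y=c$.

Apart from nonnegativity, the program has $m+k$ constraints. So in a basic solution at most $k$ of the $m$ distributions are not concentrated on a single tuple. At these positions choose any tuple of $R_a$. Every term of $\phi_i$ lies in $[-1,1]$, so the resulting integral solution has $\phi_i(y_i)\le2k$ for all $i$. By Lemma 5.2 its radius is at most $2(1+\epsilon)d+2k\le(2+4\epsilon)d$. It remains to rescale $\epsilon$. ∎

By Theorem 3.6, the constant 2 cannot be improved unless FPT = W[1].

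## 6 Beating the factor 2

**Theorem 6.1.** *There is a randomized algorithm that, with probability at least $1/2$, finds a $(9/5+\epsilon)$-approximation for Hamming $k$-Center in time*
$$2^{O(k\epsilon^{-2}\log^2(k/\epsilon))}\cdot n^{O(1/\epsilon^2)}\cdot\mathrm{poly}(m).$$
*For $k$-MAV it finds a $1.98$-approximation in time $2^{O(k\log^2k)}\mathrm{poly}(n,m)$.*

The idea is as follows. Rounding a fractional center loses a factor close to 2 only if the center sits near the middle of a subcube of dimension about $2d$. If the other centers are far from this subcube, a perturbed copy of the optimal center serves all the strings assigned to it, and exhaustive search finds such a string. If another center is close, we place our center at the opposite corner from it, and the two share the strings. Unconstrained centers can cooperate in this way, which is what separates Theorem 6.1 from Theorem 3.6.

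We treat both problems together and prove a radius of $(2-\delta+O(\epsilon))d$. Here $\delta=1/5$ for Hamming $k$-Center and $\delta=1/49$ for $k$-MAV. This suffices, as $2-1/49<1.98$.

Assume $\epsilon\le1/100$ and $k\le n$, and let $C$ be a large absolute constant. If $d<C\epsilon^{-2}\ln(2k)$, Lemma 2.3 solves the instance in the stated time. So we assume $d\ge C\epsilon^{-2}\ln(2k)$, and in particular $\epsilon d\ge1$.

### 6.1 Fractional centers

Let $\mathcal K$ be the whole cube. For $k$-MAV, add the equations $\sum_ac_i[a]=K$. We run Pseudocode 1 with one more kind of cut. It makes the fractional centers imitate $x^*$ on a few linear tests, much as in weak regularity arguments [14].

Consider $i\ne j$ with $\|c_i-b_j\|_1\le6d$, and let $u$ and $\kappa$ refer to $c_i$. Let $g[a]\in[0,1]$ be the number at distance $2u(1-u)$ from $\mu_i[a]$, rounded to a multiple of $1/m$. Before this rounding, $|g[a]-b_j[a]|\le2|c_i[a]-b_j[a]|$. Hence $\|g-b_j\|_2^2\le12d+1\le16d$. So
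$$\langle\mathbf 1-2g,c_j'\rangle\le\big\lfloor\langle\mathbf 1-2g,c_j\rangle-\epsilon d\big\rfloor$$
is a cut with short coefficients.

At every node of the search tree we branch on these cuts as well as on the cuts of step 4, and we do not stop in step 3. A node has at most $k^2$ children, and we explore the tree to depth $768k/\epsilon^2$. The rounding described below is run at every node.

Follow valid cuts for as long as there is one. By Lemma 4.2 we reach a node that has none. We analyse this node. It has three properties.

First, the radius of $c$ is at most $(1+\epsilon)d$. Partition $S$ into *cells* $S_1,\dots,S_k$, so that $S_i$ is within distance $(1+\epsilon)d$ of $c_i$.

Second, every constraint involves only one center, so $\mathcal P$ is a product. The optimality of $c$ then gives $\langle\mathbf 1-2c_i,x_i^*-c_i\rangle\le0$ for each $i$. Equivalently,
$$\|c_i-x_i^*\|_1\le2V(c_i)=\sum2u(1-u). \tag{3}$$

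Third, define
$$A_i=\sum u\kappa,\qquad B_{ij}=\sum\kappa^2\,\big|c_j[a]-\mu_i[a]\big|.$$
If $j\neq i$ and $x_j^*$ serves a string of $S_i$, then
$$\sum\kappa^2\,\big|x_j^*[a]-\mu_i[a]\big|\ge B_{ij}-\epsilon d-3. \tag{4}$$
Indeed, in this case $\|c_i-b_j\|_1\le6d$, so the cut for $(i,j)$ is present and is not valid. This gives $\langle\mathbf 1-2g,c_j-x_j^*\rangle\le\epsilon d+1$. For the unrounded $g$, the function $\langle\mathbf 1-2g,x\rangle$ equals $\sum\kappa^2|x[a]-\mu_i[a]|$ plus a constant. Rounding $g$ costs at most 2 more.

If $d\ge C\epsilon^{-2}\ln(2n)$, we finish by randomized rounding as in [8]. Set $y_i[a]=1$ with probability $c_i[a]$, independently. The distances $H(s,y_i)$ and the weights $n_1(y_i)$ have variance $V(c_i)\le3d$. By Theorem 2.2, with probability at least $1/2$ the radius is at most $(1+2\epsilon)d$ and each weight is within $\epsilon d$ of its mean. For $k$-MAV we then take $K$-completions.

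It remains to treat $d<C\epsilon^{-2}\ln(2n)$. In this range $2^{O(d)}=n^{O(1/\epsilon^2)}$.

### 6.2 Random subcubes

For each position draw $\theta[a]$ uniformly from $(0,1/2)$, independently. The same values are used for all centers. Let $F_i$ be the set of positions where $\theta[a]<u$, with $u$ referring to $c_i$. Let $Q_i$ be the subcube of strings that agree with $\mu_i$ outside $F_i$. A position belongs to $F_i$ with probability $2u$, so $\mathbb E|F_i|\le6d$.

Let $\zeta_i$ be the midpoint of $Q_i$, and let $z_i$ be a uniformly random vertex of $Q_i$. The strings $z_i$ appear only in the analysis. Note that $\mathbb E\zeta_i=\mathbb Ez_i=c_i$.

Let $\Delta_{ij}$ be the number of positions at which $Q_j$ allows a value that $Q_i$ does not allow. Every vertex of $Q_j$ is within distance $\Delta_{ij}$ of $Q_i$. Moreover, $\Delta_{ij}+|F_i|$ is the dimension of the smallest subcube containing $Q_i\cup Q_j$. So this quantity is symmetric in $i$ and $j$.

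The analysis uses $O(k^2)$ random sums over positions, and none of them depends on a string of $S$. Each has independent bounded terms, and each term takes a fixed value unless its position lies in $F_i\cup F_j$. So each sum has variance $O(d)$. By Theorem 2.2, with probability at least $1/2$ all of them are within $\epsilon d$ of their means. We assume this from now on. In particular $|F_i|\le7d$, and the algorithm abandons a node where this fails.

**Lemma 6.2.** *For all $i\neq j$ and all $s\in S_i$:*

*(i) $\mathrm{dist}(s,Q_i)+|F_i|/2\le(1+2\epsilon)d+2A_i$;*

*(ii) $\mathrm{dist}(x_i^*,Q_i)\le A_i+\epsilon d$;*

*(iii) $\Delta_{ij}\le2A_i+2B_{ij}+\epsilon d$.*

*Proof.* (i) Comparing position by position, the left side is at most
$$\|s-c_i\|_1+\sum_{a\notin F_i}u+\sum_{a\in F_i}\big(\tfrac12-u\big).$$
The last two sums together have mean $2A_i$.

(ii) The mean of the left side is $\sum\kappa\,|x_i^*[a]-\mu_i[a]|=\|c_i-x_i^*\|_1-\sum u$. By (3) this is at most $A_i$.

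(iii) Put $v=|c_j[a]-\mu_i[a]|$. The position $a$ is counted in $\Delta_{ij}$ with probability $2\max(0,\min(v,\frac12)-u)$. We claim that
$$\max\big(0,\min(v,\tfrac12)-u\big)\le u\kappa+\kappa^2v.$$
This holds at $v=0$, and it is an equality at $v=1/2$. The left side is convex for $v\in[0,1/2]$ and constant for larger $v$, so the claim holds for all $v$. Summing over the positions proves (iii). ∎

### 6.3 Cells served by one center

For Hamming $k$-Center, call every vertex of $Q_i$ *admissible*. For $k$-MAV, call $y\in Q_i$ admissible if $|n_1(y)-K|\le2\epsilon d$. In the latter case, both $n_1(z_i)$ and the sum of the entries of $\zeta_i$ are within $\epsilon d$ of $K$. So $z_i$ is always admissible.

Call $i$ *settled* if some admissible vertex of $Q_i$ is within distance $(2-\delta+10\epsilon)d$ of all strings in $S_i$. The algorithm tests this by enumerating $Q_i$. For a settled $i$ it takes such a vertex as $y_i$.

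Put $\alpha=\delta/2$ for Hamming $k$-Center, and $\alpha=\sqrt{\delta(1+\epsilon)}$ for $k$-MAV. The next lemma is the core of the proof: a cell that is not settled has a close neighbour.

**Lemma 6.3.** *If $i$ is not settled, then $A_i\le\alpha d$, and $\Delta_{ij}\le(4\delta+4\alpha+\epsilon)d$ for some $j\ne i$.*

*Proof.* We first bound $A_i$. For Hamming $k$-Center, the vertex $\mu_i$ is admissible and $\phi_i(\mu_i)=-\sum\psi$. As $i$ is not settled, Lemma 5.2 gives $\sum\psi<\delta d$. Since $2u\kappa\le\psi$, we get $A_i<\delta d/2$.

For $k$-MAV we use the vertex $z_i$ instead. By Lemma 5.2, the mean of $\phi_i(z_i)$ is at most $-\sum u\kappa^2$, and therefore $\sum u\kappa^2<\delta d$. The cell is nonempty, so $\sum u\le(1+\epsilon)d$. The Cauchy–Schwarz inequality gives $A_i\le\alpha d$.

Next, $\|z_i-c_i\|_1$ has mean $2V(c_i)$. So $z_i$ is within distance $(1+2\epsilon)d+2V(c_i)$ of the whole cell. As $i$ is not settled,
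$$2V(c_i)>(1-\delta)d. \tag{5}$$

*Moving towards the optimal center.* Let $x'$ be the vertex of $Q_i$ nearest to $x_i^*$. Starting at $z_i$, flip positions on which the current string differs from $x'$. Each flip brings it one step closer to $x_i^*$.

For Hamming $k$-Center we flip one position at a time. By Lemma 6.2(ii), this can continue until the distance to $x_i^*$ is at most $A_i+\epsilon d$. For $k$-MAV we flip a zero and a one together, which preserves the weight. Here $|n_1(x')-n_1(z_i)|\le A_i+2\epsilon d$, so we can continue until the distance is at most $2A_i+3\epsilon d$.

Both bounds are below $(1-\delta)d$. Stop at the first string $y$ with $H(y,x_i^*)\le(1-\delta)d$. It is admissible. By (3), the mean of $H(z_i,x_i^*)$ is at most $2V(c_i)$. Together with (5), this gives
$$H(y,z_i)\le2V(c_i)-(1-\delta)d+\epsilon d+2. \tag{6}$$

*Finding the neighbour.* As $i$ is not settled, some $s\in S_i$ has $H(s,y)>(2-\delta+10\epsilon)d$. By the triangle inequality, $x_i^*$ does not serve $s$. So $s$ is served by $x_j^*$ for some $j\ne i$.

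At one position, let the bits $\sigma,z,x$ indicate whether $s,z_i,x_j^*$ differ from $\mu_i$. Then
$$|\sigma-z|\le2|\sigma-u|+|\sigma-x|+\big[z-x-2u+4u(1-z)x\big]. \tag{7}$$
For $\sigma=0$, the slack in (7) is $4u(1-z)x$. For $\sigma=1$, it is $2-4u$ if $z=x$, it is $4-4u$ if $(z,x)=(1,0)$, and it is $0$ if $(z,x)=(0,1)$.

The bracket does not depend on $s$. Since $\Pr[z=1]=u$, its mean is $-u-\kappa^2x$. Summing (7) over all positions and using (4), we get
$$H(s,z_i)\le3d-\sum u-B_{ij}+4\epsilon d+3.$$
Add (6), and use $2V(c_i)-\sum u=A_i$ and $\epsilon d\ge1$. This gives
$$H(s,y)\le(2+\delta+10\epsilon)d+A_i-B_{ij}.$$
By the choice of $s$, we conclude that $B_{ij}<2\delta d+A_i$. Lemma 6.2(iii) now gives the bound on $\Delta_{ij}$. ∎

### 6.4 Cells served by two centers

For each unsettled $i$, let $\pi(i)$ be the index $j\ne i$ that minimizes $\Delta_{ij}+|F_i|$. Break ties by a fixed order on unordered pairs. The minimized quantity is symmetric, so every cycle of $\pi$ has length two. Put $\Delta=(4\delta+4\alpha+\epsilon)d$. By Lemma 6.3, $\Delta_{i,\pi(i)}\le\Delta$.

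We choose admissible vertices $y_i\in Q_i$ so that $y_i$ and $y_{\pi(i)}$ agree on at most $t$ positions of $F_i$. Here $t=0$ for Hamming $k$-Center and $t=\Delta+4\epsilon d$ for $k$-MAV.

*Cycles.* Let $\{i,j\}$ be a cycle. Give $y_i$ and $y_j$ opposite values on $F_i\cap F_j$.

- For Hamming $k$-Center, let $y_i$ be opposite to $\mu_j$ on $F_i\setminus F_j$, and symmetrically for $y_j$.
- For $k$-MAV, put ones on half of each of the sets $F_i\cap F_j$, $F_i\setminus F_j$ and $F_j\setminus F_i$, up to rounding. Both strings are then admissible. They agree on at most $|F_i\setminus F_j|\le\Delta_{ji}\le\Delta$ positions of $F_i$, and symmetrically for $F_j$.

*Other unsettled indices.* Process $i$ after $j=\pi(i)$. Let $y_i$ be the vertex of $Q_i$ that is opposite to $y_j$ on $F_i$.

For $k$-MAV we must also fix the weight. The vertex of $Q_i$ nearest to $y_j$ has weight within $\Delta+2\epsilon d$ of $K$, and $y_i$ is its reflection through $\zeta_i$. So $|n_1(y_i)-K|\le\Delta+4\epsilon d$. Flipping at most this many positions of $F_i$ makes $y_i$ admissible.

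*The radius.* Let $i$ be unsettled, $j=\pi(i)$ and $s\in S_i$. Consider the sum $H(s,y_i)+H(s,y_j)$. The positions in $F_i$ contribute at most $|F_i|+t$ to it. The other positions contribute at most $2\,\mathrm{dist}(s,Q_i)+\Delta$. By Lemmas 6.2(i) and 6.3,
$$\min\big(H(s,y_i),H(s,y_j)\big)\le(1+2\epsilon+2\alpha)d+\frac{\Delta+t}2.$$

For Hamming $k$-Center, the right side is $(1+4\delta+O(\epsilon))d=(9/5+O(\epsilon))d$. For $k$-MAV, it is $(1+4\delta+6\sqrt\delta+O(\epsilon))d=(95/49+O(\epsilon))d$, and the final $K$-completions add at most $2\epsilon d$. In both cases all cells, settled or not, are served within $(2-\delta+O(\epsilon))d$.

The search tree has $(k/\epsilon)^{O(k/\epsilon^2)}$ nodes, and rounding takes time $n^{O(1/\epsilon^2)}\mathrm{poly}(m)$ at each of them. Rescaling $\epsilon$, or fixing it to a small constant for $k$-MAV, completes the proof of Theorem 6.1. ∎

## 7 Further research

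The main question left open is the exact threshold for Hamming $k$-Center, which we have placed in $[5/4,9/5]$. We do not expect either endpoint to be tight. For $k$-MAV the interval is $[5/4,1.98]$, and we do not know whether fixing the committee size changes the threshold.

The algorithm of Section 6 is randomized, and the degree of its polynomial depends on $\epsilon$. Can either feature be removed? Finally, our running time for rank $r$ is doubly exponential in $r$. It would be interesting to reach ratio $2+\epsilon$ in time $2^{\mathrm{poly}(r/\epsilon)}\mathrm{poly}(n,m)$.
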